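\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}

\renewcommand{\mathcal}{\mathscr}
\newcommand{\SE}{\mathcal E}
\newcommand{\SI}{\mathcal I}
\newcommand{\SK}{\mathcal K}
\newcommand{\SL}{\mathcal L}
\newcommand{\SN}{\mathcal N}
\newcommand{\SO}{\mathcal O}
\newcommand{\SQ}{\mathcal Q}
\newcommand{\ST}{\mathcal T}
\newcommand{\SX}{\mathcal X}
\newcommand{\SY}{\mathcal Y}
\newcommand{\PP}{\mathbf P}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Deformations of hyperelliptic polarized varieties: a short proof]
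{A short proof of the deformation theorem for hyperelliptic polarized varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,L)$ be a hyperelliptic polarized variety of dimension $m$ and sectional genus $g$, with smooth image under $|L|$. When $(X,L)$ is Fano--K3 or $L^m=2g$, Bangere, Gallego and Gonz\'alez determined whether its deformations remain hyperelliptic. We give a short proof of their theorem, based on the cokernel of the structure map of a deformed morphism and on one exact sequence for the normal bundle of a scroll. The proof also gives unobstructedness in the case they left open, covers one further family with $L^m=2g$, and yields their deformation theorems for generalized hyperelliptic varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\varphi$ be a morphism to projective space which is a double cover of its image. Under deformation,
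\begin{enumerate}
\item[(I)] the degree of $\varphi$ may drop to $1$, as it does for the canonical map of a hyperelliptic curve of genus at least $3$; or
\item[(II)] it may be forced to stay equal to $2$.
\end{enumerate}
This article is about telling (I) from (II) for the following varieties, introduced by Fujita \cite{Fujita}.

\begin{definition}
A smooth polarized variety $(X,L)$ of dimension $m$ is \emph{hyperelliptic} if $|L|$ defines a morphism $\varphi$ which is a double cover of a variety $Y\subset\PP^N$ of minimal degree. It is \emph{Fano--K3} if $m\ge 3$ and $\omega_X=L^{-(m-2)}$.
\end{definition}

\noindent Let $g$ be the sectional genus. For $L^m<2g-2$ only (II) occurs (see \cite[(7.5)]{Fujita}). The main theorem of Bangere, Gallego and Gonz\'alez, stated as \cite[Theorems 2.10, 2.11, 3.6, 3.8 and 3.10]{BGG}, says the following for $Y$ smooth. A hyperelliptic Fano--K3 variety satisfies (II) unless $Y$ is a hyperquadric, and in that case its general deformation is a quartic hypersurface. Among the six types of varieties with $L^m=2g$ listed in \cite{BGG}, two satisfy (II) and four satisfy (I). We prove all of this, together with the accompanying unobstructedness statements, in Theorems~\ref{thm.FanoK3} and~\ref{thm.2g}.

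\smallskip
\noindent In \cite{BGG}, (II) is obtained by comparing the deformation functor of $\varphi$ with that of the pair formed by $Y$ and the branch divisor, and by constructing a semiuniversal family of double covers. Alternative (I) comes from \cite[Theorem 1.4]{GGP1} and \cite[Theorem 1.5]{GGP2}, which rest on the relation between ribbons and deformations found by Fong \cite{Fong} and Gonz\'alez \cite{Gonzalez}. The hypotheses of these criteria are checked by computing the cohomology of twists of $\ST_Y$ case by case. One family needs a further argument with tangent cones, since its unobstructedness is left undecided.

\smallskip
\noindent Our proof has two ingredients. The first is the sheaf $\SQ=\operatorname{coker}(\SO_{\PP^N_Z}\to\Phi_*\SO_\SX)$ of a deformation $\Phi$ of $\varphi$. Let $\SI$ be the ideal sheaf of $Y$ and $\SE$ the trace--zero module of the cover. If $\Hom(\SI,\SE)=0$, the snake lemma shows that $\SQ$ is flat, and this gives (II). If the equations of $Y$ do not lift along $\Phi$, Nakayama's lemma shows that $\SQ$ is a torsion sheaf on the image of $\Phi$, and this gives (I). The second ingredient is a presentation of the normal bundle of a scroll by line bundles (Lemma~\ref{lemma.normal}), from which $\Hom(\SI,\SE)$ can be read off. We use no ribbons, no comparison of deformation functors and no classification of Fano--K3 varieties.

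\smallskip
\noindent The argument proves a little more than \cite{BGG}. The undecided family is unobstructed, which answers \cite[Question 3.9]{BGG}. We also treat a seventh type with $L^m=2g$, made of scrolls over hyperelliptic curves, which is not in the list of \cite{BGG}. In Section~\ref{Section.generalized} we deduce the deformation theorems of \cite{BGG} for generalized hyperelliptic varieties. We do not discuss its results on the existence of ribbons.

\smallskip
\noindent The role of $\Hom(\SI,\SE)$ was discovered in \cite{Gonzalez} and \cite{GGP1}, and the two criteria of Theorem~\ref{thm.general} are known in substance. The second is a form of \cite[Proposition 1.3]{GGP1}. The infinitesimal version of the first is deduced in \cite[\S 2]{BGMR} from a comparison theorem for deformation functors \cite[Proposition 1.10]{Wehler}. Our contribution there is the direct proof. Splitting tangent sheaves under the covering involution is a standard device (see \cite{Pardini}), and so is the description of the normal bundle of a determinantal locus (see \cite[Chapter II]{ACGH}). That double quadrics are limits of quartics is classical.

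\section{General results on deformations of double covers}

\begin{noname}\label{setup}
{\bf Notation and conventions.} The ground field $\mathbf k$ is algebraically closed of characteristic $0$.
\begin{enumerate}
\item $\pi:X\to Y$ is a finite morphism of degree $2$ between smooth irreducible projective varieties of dimension $m$. We write $\pi_*\SO_X=\SO_Y\oplus\SE$. The branch divisor $B\in|\SE^{-2}|$ is smooth, and $\omega_X=\pi^*(\omega_Y\otimes\SE^{-1})$.
\item $Y$ is embedded in $\PP^N$ with ideal sheaf $\SI$ and normal bundle $\SN$. Thus $\Hom(\SI,\SE)=H^0(\SN\otimes\SE)$.
\item $\varphi:X\to\PP^N$ is the composite and $L=\varphi^*\SO_{\PP^N}(1)$. The sheaves $\SN_\pi$ and $\SN_\varphi$ are the cokernels of $\ST_X\hookrightarrow\pi^*\ST_Y$ and $\ST_X\hookrightarrow\varphi^*\ST_{\PP^N}$.
\end{enumerate}
\end{noname}

\begin{definition}
Let $(Z,0)$ be a pointed scheme of finite type over $\mathbf k$. A \emph{deformation} of $\varphi$ over $Z$ is a $Z$--morphism $\Phi:\SX\to\PP^N_Z$, with $\SX$ flat and proper over $Z$, such that $\Phi_0=\varphi$. Deformations $(\SX,\SL)$ of $(X,L)$ are defined similarly. We shrink $Z$ around $0$ freely, so we may assume that $\SX\to Z$ is smooth with connected fibers and that $\Phi$ is finite. A \emph{general deformation} is the fiber over a general point of the base of an algebraic formally semiuniversal deformation.
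\end{definition}

\begin{noname}\label{standard}
{\bf Standard facts.} From deformation theory we use the following (see \cite[\S\S 2.5, 3.3, 3.4]{Sernesi}).
\begin{enumerate}
\item Since $L$ is ample, both $\varphi$ and $(X,L)$ have algebraic formally semiuniversal deformations, by Grothendieck's existence theorem and Artin's algebraization theorem \cite{Artin}. Every first order deformation is a pullback of these. The base is smooth at $0$ exactly in the \emph{unobstructed} case, that is, when deformations lift along all surjections of Artin local rings.
\item First order deformations of $\varphi$ are classified by $H^0(\SN_\varphi)$. If $H^1(\SN_\varphi)=0$, then $\varphi$ is unobstructed. Likewise, if $H^1(\SN)=0$, then $Y$ is unobstructed in $\PP^N$.
\item Suppose that $\varphi$ is induced by $|L|$. Let $(\SX,\SL)$ be a deformation of $(X,L)$, and assume that $H^1(L)=0$, or that $Z$ is reduced and $h^0(\SL_z)$ is constant. By cohomology and base change, the basis of $H^0(L)$ defining $\varphi$ lifts to a basis of the direct image of $\SL$. This gives a deformation $\Phi$ of $\varphi$ with $\Phi_z$ induced by $|\SL_z|$. It is unique up to an automorphism of $\PP^N_Z$ which is the identity over $0$. In particular, if $H^1(L)=0$ and $\varphi$ is unobstructed, then so is $(X,L)$.
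\end{enumerate}
\end{noname}

\noindent The following condition on a deformation $\Phi$ says that the local equations of $Y$ lift along $\Phi$:
\begin{equation*}
\text{$\Phi$ factors through a closed subscheme of $\PP^N_Z$ whose fiber over $0$ is $Y$.}\tag{$*$}
\end{equation*}
The fiber is meant as a scheme. Clearly $(*)$ is preserved by pointed base change.

\begin{lemma}\label{lemma.first.order}
We have $\pi_*\SN_\pi=\SO_B(B)$, and the natural map $\Psi_2:H^0(\SN_\varphi)\to\Hom(\SI,\SE)$ is surjective. If $\Psi_2(\nu)\neq0$, then the first order deformation with class $\nu$ does not satisfy $(*)$.
\end{lemma}

\begin{proof}
The inclusions $\ST_X\subset\pi^*\ST_Y\subset\varphi^*\ST_{\PP^N}$ give an exact sequence
\begin{equation}\label{eq.normal.sheaves}
0\longrightarrow\SN_\pi\longrightarrow\SN_\varphi\longrightarrow\pi^*\SN\longrightarrow0,
\end{equation}
and $\Psi_2$ is induced by the projection of $\pi_*\pi^*\SN=\SN\oplus(\SN\otimes\SE)$ to its second summand. Near a ramification point, $\pi$ is given in local parameters by $(x,y_2,\dots,y_m)\mapsto(u,y_2,\dots,y_m)$ with $u=x^2$. So $\SN_\pi$ is freely generated over $\SO_X/(x)$ by $\partial/\partial u$. Hence $\pi_*\SN_\pi$ is the normal bundle of $B$, and the covering involution acts trivially on it. By \eqref{eq.normal.sheaves}, the anti--invariant part of $\pi_*\SN_\varphi$ then maps isomorphically to $\SN\otimes\SE$. Thus $\Psi_2$ is surjective.

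\smallskip
\noindent Over an affine open set of $\PP^N$, the deformation with class $\nu$ is given by
\[
\Phi^*(f+\epsilon f')=\varphi^*f+\epsilon\,(\theta(f)+\varphi^*f'),
\]
where $\theta$ is a section of $\varphi^*\ST_{\PP^N}$ representing $\nu$. For $f\in\SI$, the element $\Psi_2(\nu)(f)$ is the component of $\theta(f)$ in $\SE$. If $(*)$ holds, every $f\in\SI$ has a lifting $f+\epsilon f'$ killed by $\Phi^*$. Then $\theta(f)=-\varphi^*f'$ lies in $\SO_Y$, so $\Psi_2(\nu)=0$.
\end{proof}

\begin{theorem}\label{thm.general}
Let $\Phi$ be a deformation of $\varphi$ over $Z$ and let $\SY\subset\PP^N_Z$ be its scheme--theoretic image.
\begin{enumerate}
\item If $\Hom(\SI,\SE)=0$, then, after shrinking $Z$, the scheme $\SY$ is a flat deformation of $Y$ and $\SX\to\SY$ is finite and flat of degree $2$.
\item If $Z$ is smooth and irreducible and $\Phi$ does not satisfy $(*)$, then $\Phi_z$ is finite and birational onto its image for general $z\in Z$.
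\end{enumerate}
\end{theorem}

\begin{proof}
Let $\SQ$ be the cokernel of $\rho:\SO_{\PP^N_Z}\to\Phi_*\SO_\SX$, so that we have an exact sequence
\begin{equation}\label{eq.Q}
0\longrightarrow\SO_\SY\longrightarrow\Phi_*\SO_\SX\longrightarrow\SQ\longrightarrow0.
\end{equation}
Since $\Phi$ is finite, the formation of $\rho$ and $\SQ$ commutes with base change. Let $\mm$ be the maximal ideal of $R=\SO_{Z,0}$. Then $\SQ/\mm\SQ=\SE$.

\smallskip
\noindent (1) Let $\SK_n$ be the kernel of $\rho\otimes R/\mm^n$, so that $\SK_1=\SI$, and put $W_n=\mm^n/\mm^{n+1}$. The source and the target of $\rho$ are flat over $Z$. Tensoring them with $0\to W_n\to R/\mm^{n+1}\to R/\mm^n\to0$ and applying the snake lemma, we get an exact sequence
\[
0\to\SI\otimes_{\mathbf k}W_n\to\SK_{n+1}\to\SK_n\xrightarrow{\ \delta_n\ }\SE\otimes_{\mathbf k}W_n\to\mm^n\SQ/\mm^{n+1}\SQ\to0.
\]
If $\Hom(\SK_n,\SE)=0$, then $\delta_n=0$. In that case $\SK_{n+1}$ is an extension of $\SK_n$ by a sum of copies of $\SI$, so $\Hom(\SK_{n+1},\SE)=0$ too. By induction every $\delta_n$ vanishes, and therefore
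\[
(\SQ/\mm\SQ)\otimes_{\mathbf k}\mm^n/\mm^{n+1}\xrightarrow{\ \sim\ }\mm^n\SQ/\mm^{n+1}\SQ\qquad\text{for all }n.
\]
By the local criterion of flatness \cite[Theorem 22.3]{Matsumura}, this says that $\SQ$ is flat over $Z$ at all points above $0$. Flatness is an open condition and $\PP^N_Z\to Z$ is closed, so $\SQ$ is flat after shrinking $Z$. Then $\SO_\SY$ is flat and \eqref{eq.Q} stays exact on fibers, whence $\SY_0=Y$. As $\pi$ is flat of degree $2$, so is $\SX\to\SY$ near the central fiber, by the fiberwise criterion of flatness.

\smallskip
\noindent (2) Now $\SX$ is integral, hence so is $\SY$. Suppose that $\SQ$ is nonzero at the generic point of $\SY$, and let $y$ be a point of $\SY_0$, that is, of $Y$. Since $\SE$ is a line bundle, Nakayama's lemma shows that $\SQ_y$ is a cyclic module over the domain $\SO_{\SY,y}$. It is not a torsion module, so $\SQ_y\simeq\SO_{\SY,y}$. Reducing modulo $\mm$, we find that $\SO_{Y,y}$ and $\SO_{\SY_0,y}$ are isomorphic $\SO_{\PP^N,y}$--modules, so they have the same annihilator. Thus $\SY_0=Y$ and $(*)$ holds, contrary to our assumption.

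Therefore the support of $\SQ$ has dimension less than $m+\dim Z$. For general $z$, the cokernel of $\SO_{\PP^N}\to\Phi_{z*}\SO_{\SX_z}$ is then supported in dimension less than $m$, so $\Phi_z$ is birational onto its image.
\end{proof}

\begin{corollary}\label{cor.criterion}
Let $(X,L)$ be hyperelliptic, with $\varphi$ induced by $|L|$.
\begin{enumerate}
\item If $\Hom(\SI,\SE)=0$, then every deformation of $(X,L)$ with $h^0(\SL_z)$ constant has hyperelliptic fibers near $0$. The condition on $h^0$ is automatic if $H^1(L)=0$.
\item If $\Hom(\SI,\SE)\ne0$ and $H^1(L)=H^1(\SN_\varphi)=0$, then a general deformation of $\varphi$ is finite and birational onto its image. So is the morphism induced by the complete linear series of a general deformation of $(X,L)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We may take $Z$ reduced. By \ref{standard}(3) and Theorem~\ref{thm.general}(1), the series $|\SL_z|$ defines a double cover of a smooth nondegenerate subvariety of $\PP^N$ with the dimension and degree of $Y$.

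\smallskip
\noindent (2) By \ref{standard}, both semiuniversal deformations have smooth bases and carry a deformation $\Phi$ of $\varphi$. Every first order deformation of $\varphi$ is a pullback of $\Phi$, up to an automorphism of $\PP^N_{\mathbf k[\epsilon]}$ which is the identity modulo $\epsilon$. By Lemma~\ref{lemma.first.order}, one of them fails $(*)$. Hence $\Phi$ fails $(*)$, and Theorem~\ref{thm.general}(2) applies.
\end{proof}

\begin{lemma}\label{lemma.unobstructed}
If $H^1(L)=H^2(\SO_X)=H^2(\ST_X)=0$, then $H^1(\SN_\varphi)=0$. These three vanishings hold if $X$ is Fano.
\end{lemma}

\begin{proof}
The Euler sequence gives $H^1(\varphi^*\ST_{\PP^N})=0$, so $H^1(\SN_\varphi)$ injects into $H^2(\ST_X)$. The last assertion follows from Kodaira--Nakano vanishing, since $\ST_X=\Omega_X^{m-1}\otimes\omega_X^{-1}$.
\end{proof}

\noindent The next proposition is needed only for the extra family of Section~\ref{Section.2g} and in Section~\ref{Section.generalized}. By Lemma~\ref{lemma.first.order}, the conditions $\Psi_2=0$ and $\Hom(\SI,\SE)=0$ are equivalent. So the proposition and Theorem~\ref{thm.general}(1) together recover \cite[Theorem 1.4]{BGG}, whose proof uses the same lifting of branch data.

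\begin{proposition}\label{prop.lifting}
Assume that $\Hom(\SI,\SE)=H^1(\SO_Y)=H^1(\SE^{-2})=0$, that $Y$ is unobstructed in $\PP^N$, and that $\SE$ extends to every infinitesimal deformation of $Y$ (as it does if $H^2(\SO_Y)=0$). Then $\varphi$ is unobstructed.
\end{proposition}

\begin{proof}
Let $A'\to A$ be a small extension of Artin local rings. By Theorem~\ref{thm.general}(1), a deformation of $\varphi$ over $A$ is a flat double cover of a deformation $Y_A\subset\PP^N_A$ of $Y$. It is therefore given by its trace--zero line bundle $\SE_A$ and a section $b$ of $\SE_A^{-2}$. Lift $Y_A$ to $Y'\subset\PP^N_{A'}$ and extend $\SE$ to a line bundle $\SE'$ on $Y'$. Since $H^1(\SO_Y)=0$, we have $\SE'|_{Y_A}\simeq\SE_A$. Since $H^1(\SE^{-2})=0$, the section $b$ lifts to $(\SE')^{-2}$. The corresponding double cover of $Y'$ is the required lifting.
\end{proof}

\section{Deformations of hyperelliptic Fano--K3 varieties}

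\noindent By \cite{EH}, a smooth variety of minimal degree and dimension $m\ge2$ is $\PP^m$, a hyperquadric with $m\ge3$, the Veronese surface or a rational normal scroll.

\begin{notation}\label{notation.scroll}
If $Y$ is a scroll, we write $Y=\PP(V)$ with $V=\bigoplus_{i=1}^m\SO_{\PP^1}(a_i)$ and $a_1\ge\dots\ge a_m\ge1$. Its degree is $d=\sum a_i$ and its codimension is $d-1$. Let $H$ be the hyperplane class and $F$ a fiber, so that $K_Y\sim-mH+(d-2)F$. For all $i$ and $\beta$,
\begin{equation}\label{eq.cohomology}
H^i(\SO_Y(\alpha H+\beta F))=
\begin{cases}
H^i(\PP^1,(\Sym^\alpha V)(\beta))&\text{if }\alpha\ge0,\\
0&\text{if }-m<\alpha<0.
\end{cases}
\end{equation}
\end{notation}

\begin{lemma}\label{lemma.normal}
If $Y$ is a scroll, there is an exact sequence
\begin{equation}\label{eq.scroll}
0\longrightarrow\SO_Y(2F)\longrightarrow\SO_Y(H+F)^{\oplus d}\longrightarrow\SN\longrightarrow0,
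\end{equation}
whose first map is given by a basis $t_1,\dots,t_d$ of $H^0(\SO_Y(H-F))$. In particular, $H^1(\SN)=0$, and if $m\ge3$, then $H^0(\SN(-2H+\beta F))=0$ for all $\beta$.
\end{lemma}

\begin{proof}
Let $s_1,s_2$ be a basis of $H^0(\SO_Y(F))$. The products $s_it_j$ form a matrix of linear forms $M:\SO_{\PP^N}^{\oplus2}\to\SO_{\PP^N}(1)^{\oplus d}$, whose $2\times2$ minors generate $\SI$ (see \cite{EH}). Since $|F|$ and $|H-F|$ are base--point--free, $M|_Y$ has constant rank $1$, kernel $\SO_Y(-F)$ and cokernel $\mathcal C=\SO_Y(H)^{\oplus d}/\SO_Y(F)$. Differentiate $M$ along a vector field, restrict to the kernel and project to the cokernel. This defines a map
\[
\ST_{\PP^N}|_Y\longrightarrow\mathcal Hom(\SO_Y(-F),\mathcal C)=\mathcal C(F),
\]
which is independent of the local frames by the Leibniz rule. In suitable frames near a point of $Y$, the columns of $M$ are $(1,0,\dots,0)$ and $(0,f_2,\dots,f_d)$. Then $f_2,\dots,f_d$ generate $\SI$, and the map is $\theta\mapsto(\theta f_2,\dots,\theta f_d)$. As $Y$ is smooth of codimension $d-1$, the map induces an isomorphism $\SN\simeq\mathcal C(F)$. This proves \eqref{eq.scroll}, and the vanishings follow from \eqref{eq.cohomology}.
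\end{proof}

\begin{theorem}\label{thm.FanoK3}
Let $(X,L)$ be a hyperelliptic Fano--K3 variety, let $\varphi$ be induced by $|L|$, and assume that its image $Y$ is smooth. Then $\varphi$ and $(X,L)$ are unobstructed. Moreover:
\begin{enumerate}
\item If $Y$ is $\PP^m$ or a scroll, then every deformation of $(X,L)$ is hyperelliptic.
\item If $Y$ is a hyperquadric, then a general deformation of $\varphi$ is an embedding onto a quartic hypersurface of $\PP^{m+1}$. So is the morphism induced by the complete linear series of a general deformation of $(X,L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $X$ is Fano, $H^1(L)=H^1(\SN_\varphi)=0$ by Lemma~\ref{lemma.unobstructed}. Hence $\varphi$ and $(X,L)$ are unobstructed. The group $\Pic Y$ is torsion free, so $\pi^*$ is injective on it, and $\omega_X=L^{-(m-2)}$ gives $\SE=\omega_Y(m-2)$.

\smallskip
\noindent (1) If $Y=\PP^m$, then $\SI=0$. If $Y$ is a scroll, then $\SE=\SO_Y(-2H+(d-2)F)$, so $\Hom(\SI,\SE)=0$ by Lemma~\ref{lemma.normal}. In both cases Corollary~\ref{cor.criterion}(1) applies.

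\smallskip
\noindent (2) Here $\SE=\SO_Y(-2)$ and $\SN\otimes\SE=\SO_Y$. By Corollary~\ref{cor.criterion}(2), the morphism $\Phi_z$ in question is finite and birational onto a hypersurface $W$, whose degree is $L^m=4$. For every integer $t$,
\begin{align*}
\chi(\SL_z^{\otimes t})=\chi(L^{\otimes t})&=\chi(\SO_Y(t))+\chi(\SO_Y(t-2))\\
&=\chi(\SO_{\PP^{m+1}}(t))-\chi(\SO_{\PP^{m+1}}(t-4))=\chi(\SO_W(t)).
\end{align*}
So the cokernel of $\SO_W\hookrightarrow\Phi_{z*}\SO_{\SX_z}$ has Hilbert polynomial $0$. Hence it vanishes, and $\Phi_z$ is an embedding.
\end{proof}

\section{Deformations of hyperelliptic varieties of degree $2g$}\label{Section.2g}

\noindent We begin with the list of cases, which is part of Fujita's classification \cite{Fujita}. Cases (1) and (2a)--(2e) are labelled as in \cite[Proposition 3.2]{BGG}. We include a proof because case (2f) is not listed there.

\begin{proposition}\label{prop.classification}
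Let $(X,L)$ be hyperelliptic, with $m\ge2$, $L^m=2g$ and $Y$ smooth. Then one of the following holds.
\begin{enumerate}
\item $Y=\PP^m$ and $B$ is a quartic.
\item $Y$ is a scroll of degree $d=g$ and, for a suitable choice of ruling if $d=2$,
\begin{enumerate}
\item[(a)] $B\sim2H+2F$; or
\item[(b)] $m=3$, $a_1=a_2=a_3=1$ and $B\sim4H-4F$; or
\item[(c--e)] $m=2$ and $B\sim4H-(2d-2)F$, with $a_1-a_2=0,1,2$ respectively; or
\item[(f)] $B\sim(2d+2)F$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\deg Y=L^m/2=g$. By Hurwitz's formula on a general curve section, $\SE^{-1}$ has degree $g+1$. For $Y=\PP^m$ this gives (1). It excludes the hyperquadrics with $m\ge3$ and the Veronese surface, for which $g$ and the degrees of all divisors are even.

On a scroll we get $\SE^{-1}=\SO_Y(\alpha H+\beta F)$ with $\alpha\ge0$ and $\beta=1-(\alpha-1)d$. The values $\alpha=0$ and $\alpha=1$ give (2f) and (2a), so let $\alpha\ge2$. The equation of $B$ is a form of degree $2\alpha$ in the fiber coordinates $x_1,\dots,x_m$, in which the coefficient of $\prod x_i^{n_i}$ is a binary form of degree $\sum n_ia_i+2\beta$. It is not divisible by $x_1^2$, so $a_1+(2\alpha-1)a_2+2\beta\ge0$. Equivalently,
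\[
(2\alpha-3)a_1-a_2+(2\alpha-2)(a_3+\dots+a_m)\le2.
\]
If $\alpha\ge3$, this forces $\alpha=3$ and $m=d=2$. Then $B\sim6(H-F)$, which is (2f) for the other ruling. If $\alpha=2$ and $m=2$, we get (2c)--(2e). If $\alpha=2$ and $m\ge3$, then $m=3$, $a_3=1$, $a_1=a_2$ and $2\beta=-4a_1$. If $a_1$ were greater than $1$, the equation would not involve $x_3$, and $B$ would be singular along $x_1=x_2=0$. So we are in case (2b).
\end{proof}

\noindent Case (2f) occurs for every scroll. Indeed, if $B$ consists of $2d+2$ distinct fibers, then $X$ is smooth and $H^0(\SE(H))=0$, so $\varphi$ is induced by $|L|$.

\begin{proposition}\label{prop.2g}
In the situation of Proposition~\ref{prop.classification}, the dimension of $\Hom(\SI,\SE)$ is $g$ in case {\rm(2a)}, $2$ in cases {\rm(2c)--(2e)} and $0$ otherwise. In all cases but {\rm(2f)} we have $H^1(L)=H^1(\SN_\varphi)=0$.
\end{proposition}

\begin{proof}
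We use \eqref{eq.cohomology}, the sequence \eqref{eq.scroll} twisted by $\SE$, and $\pi_*L=\SO_Y(1)\oplus\SE(1)$.

\smallskip
\noindent\emph{Cases {\rm(1)} and {\rm(2b)}.} We have $\Hom(\SI,\SE)=0$, because $\SI=0$ in the first case and by Lemma~\ref{lemma.normal} in the second. The bundle $\omega_X^{-1}$ is $L^{m-1}$ and $\pi^*\SO_Y(H+F)$ respectively. So $X$ is Fano and Lemma~\ref{lemma.unobstructed} applies.

\smallskip
\noindent\emph{Case {\rm(2a)}.} Here $\SE=\SO_Y(-H-F)$, so $\SE(H)$ and $\SE(2F)$ have no cohomology. Hence $H^1(L)=0$ and $H^i(\SN\otimes\SE)=H^i(\SO_Y)^{\oplus d}$ for all $i$. In particular $h^0(\SN\otimes\SE)=g$ and $H^1(\SN\otimes\SE)=0$. We also have $H^1(\SN)=0$, and $H^1(\SO_B(B))=0$ because $H^1(\SO_Y(B))=H^2(\SO_Y)=0$. Then $H^1(\SN_\varphi)=0$ by \eqref{eq.normal.sheaves}.

\smallskip
\noindent\emph{Cases {\rm(2c)--(2e)}.} Here $\SE=\omega_Y(F)$, and $\SE(H)$ and $\SE(H+F)$ have no cohomology. Hence $H^1(L)=0$ and
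\[
h^0(\SN\otimes\SE)=h^1(\omega_Y(3F))=h^1(\SO_Y(-3F))=2.
\]
The bundle $\SE$ is Serre dual to $\SO_Y(-F)$, so it has no cohomology either. Thus $H^1(\SO_X)=H^2(\SO_X)=0$, and $H^0(\Omega_X)=0$ by Hodge symmetry. Since $\omega_X=\pi^*\SO_Y(-F)$ embeds in $\SO_X$,
\[
H^2(\ST_X)^\vee=H^0(\Omega_X\otimes\omega_X)\subset H^0(\Omega_X)=0.
\]
Now Lemma~\ref{lemma.unobstructed} gives $H^1(\SN_\varphi)=0$.

\smallskip
\noindent\emph{Case {\rm(2f)}.} Here $\SE=\SO_Y(-(d+1)F)$ and $H^0(V(-d))=0$. So $H^0(\SN\otimes\SE)$ is the kernel of the map $H^1(\SO_{\PP^1}(1-d))\to H^1(V(-d))^{\oplus d}$ given by the $t_j$. The dual of this map is the pairing
\[
H^0(V(-1))\otimes H^0(V^\vee(d-2))\longrightarrow H^0(\SO_{\PP^1}(d-3)).
\]
If $d=2$, the target is zero. If $d\ge3$, then $1\le a_m\le d-2$, and the summand $H^0(\SO_{\PP^1}(a_m-1))\otimes H^0(\SO_{\PP^1}(d-2-a_m))$ already maps onto the target. So the kernel is zero.
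\end{proof}

\begin{theorem}\label{thm.2g}
Let $(X,L)$ be as in Proposition~\ref{prop.classification} and let $\varphi$ be induced by $|L|$.
\begin{enumerate}
\item In cases {\rm(2a)}, {\rm(2c)}, {\rm(2d)} and {\rm(2e)}, both $\varphi$ and $(X,L)$ are unobstructed, and a general deformation of $\varphi$ is finite of degree $1$ onto its image. So is the morphism induced by the complete linear series of a general deformation of $(X,L)$, which is therefore nonhyperelliptic.
\item In cases {\rm(1)} and {\rm(2b)}, both $\varphi$ and $(X,L)$ are unobstructed, and every deformation of $(X,L)$ is hyperelliptic.
\item In case {\rm(2f)}, $\varphi$ is unobstructed, and every deformation of $(X,L)$ with $h^0(\SL_z)$ constant is hyperelliptic.
\end{enumerate}
\end{theorem}

\begin{proof}
The description of the deformations follows from Proposition~\ref{prop.2g} and Corollary~\ref{cor.criterion}. Unobstructedness in the first two assertions follows from Proposition~\ref{prop.2g} and \ref{standard}. In the third it follows from Proposition~\ref{prop.lifting}, because $H^1(\SN)$, $H^1(\SO_Y)$, $H^2(\SO_Y)$ and $H^1(\SO_Y(B))$ vanish.
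\end{proof}

\section{Deformations in the generalized hyperelliptic case}\label{Section.generalized}

\noindent Following \cite{BGG}, we call $(X,L)$ \emph{generalized hyperelliptic} if $|L|$ induces a morphism $\varphi$ as in \ref{setup}, where $m\ge2$ and $Y$ is abstractly isomorphic to $\PP^m$, to a hyperquadric with $m\ge3$, or to a projective bundle over $\PP^1$. Completeness of the linear series gives $H^0(\SE(1))=0$.

Projective spaces and projective bundles over $\PP^1$ are toric. On a smooth projective toric variety $Y$ one has
\begin{equation*}
H^q(\Omega_Y^p\otimes A)=0\quad\text{if $A$ is ample and $q>0$, or if $A=\SO_Y$ and $q\ne p$}\tag{$**$}
\end{equation*}
(Bott, Danilov, Steenbrink; see \cite[\S 9.3]{CLS}). This theorem is used only in the next proposition.

\begin{proposition}\label{prop.generalized}
Let $(X,L)$ be generalized hyperelliptic and not as in Theorem~\ref{thm.FanoK3}{\rm(2)}. Assume that $\omega_X^{-1}$ is ample, or that $\omega_X$ is trivial and $m\ge3$, or that $\omega_X$ is ample. Then $\Hom(\SI,\SE)=0$.
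\end{proposition}

\begin{proof}
Twist the Euler sequence and the normal sequence of $Y\subset\PP^N$ by $\SE$. As $H^0(\SE(1))=0$, they show that it suffices to prove $H^1(\SE)=H^1(\ST_Y\otimes\SE)=0$.

Let $Y$ be toric and put $A=\omega_Y\otimes\SE^{-1}$. Since $\pi^*A=\omega_X$, the bundle $A$ is antiample, trivial or ample. The two groups are $H^1(\Omega_Y^m\otimes A^{-1})$ and $H^1(\Omega_Y^{m-1}\otimes A^{-1})$, and their duals are $H^{m-1}(A)$ and $H^{m-1}(\Omega^1_Y\otimes A)$. We apply $(**)$ to the groups themselves if $A$ is antiample, and to their duals otherwise.

Let $Y$ be a hyperquadric, with hyperplane class $\mathfrak h$ in $\PP^{m+1}$. Then $\SO_Y(1)=\SO_Y(l\mathfrak h)$ and $\SE=\SO_Y(-k\mathfrak h)$, with $k>l\ge1$. The value $k=2$ gives the excluded case, so $k\ge3$. Line bundles on $Y$ have no $H^1$ or $H^2$. Hence $H^1(\SE)=0$, and the Euler and normal sequences of $Y\subset\PP^{m+1}$ show that $H^1(\ST_Y\otimes\SE)$ is a quotient of $H^0(\SO_Y((2-k)\mathfrak h))=0$.
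\end{proof}

\noindent The following theorem contains \cite[Theorems 2.5, 4.5 and 4.14]{BGG}. A hypothesis on $B$ is needed only for unobstructedness, and only when $X$ is not Fano.

\begin{theorem}
Let $(X,L)$ be as in Proposition~\ref{prop.generalized}. Then every deformation of $\varphi$ is a finite double cover of a deformation of $Y$ in $\PP^N$. Moreover, $\varphi$ is unobstructed if $X$ is Fano or if $|B|$ is base--point--free. The latter always holds when $Y$ is $\PP^m$ or a hyperquadric.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop.generalized} and Theorem~\ref{thm.general}(1). If $X$ is Fano, then $\varphi$ is unobstructed by Lemma~\ref{lemma.unobstructed}.

Let $|B|$ be base--point--free. Base--point--free line bundles on $Y$ have no higher cohomology. (For a projective bundle this follows from \eqref{eq.cohomology}, as freeness of $|\alpha H+\beta F|$ gives $\alpha\ge0$ and $\alpha a_m+\beta\ge0$.) This applies to $\SO_Y$, $\SO_Y(1)$ and $\SE^{-2}$. In addition $H^2(\ST_Y)=0$: either $Y$ is Fano, or $\ST_Y$ has no higher cohomology on the fibers of $Y\to\PP^1$. The Euler and normal sequences now give $H^1(\SN)=0$, so Proposition~\ref{prop.lifting} applies.
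\end{proof}

\end{document}
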